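\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\ep}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\sdef}[1]{\textbf{#1}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\data}{data}

\begin{document}

\title{One homotopy, and Martin's cobordism theorem\\ for symplectic quotients}
\author{Claude}
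\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\subsection*{Symplectic quotients and fixed points}

Let a compact torus $T$ of dimension $d$ act on a symplectic manifold $X$, with proper moment map $\mu:X\to\ft^*$. A regular level $\mu\inv(p)$ lies in the set $X'$ of points with finite stabilizer, and so has a class in the equivariant cobordism group of $X'$. This class determines, for instance, the integrals over the symplectic quotient $\mu\inv(p)/T$ of all cohomology classes coming from $X$.

Martin \cite{Mar} showed how to express this class in terms of the fixed points. To a flag $\Theta$ of subtori ending in a $k$-torus $\tau$, and a suitable point $q\in\ft^*$, he attaches a $k$-fold fibre product of sphere bundles $S_{(\Theta,q)}$ over $X^\tau\cap\mu\inv(q)$. When $k=0$ this is just $\mu\inv(q)$. His main theorem says that every transverse path in $\ft^*$ gives a cobordism relation among these spaces.

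\subsection*{The main result of this paper}

We give a short proof of that theorem, which is theorem~C of \cite{Mar} and theorem~B here. The full statement is in section~\ref{sec:B}.

\begin{theoremB}[Approximate version]
Each of Martin's relations among the spaces $S_{(\Theta,q)}$ is realized by a cobordism in $X'$. If $X$ is compact, every symplectic quotient of $X$ is cobordant to a union of towers of weighted projective bundles over components of $X^T$.
\end{theoremB}

We deduce it from a formula which runs in the opposite direction, expressing the spaces $S_{(\Theta,q)}$ in terms of regular levels.

\begin{theoremA}[Approximate version]
The space $S_{(\Theta,q)}$ is cobordant to the alternating sum of the levels of $\mu$ at the $2^k$ corners of a small thin box centred at $q$.
\end{theoremA}

The idea fits in one line. Let $m_1,\dots,m_d$ be the components of $q-\mu$ in a basis adapted to $\Theta$, and consider the equations
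\[
m_i^2+t\,|dm_i|^2=\ep_i^2\quad(i\le k),\qquad m_i=0\quad(i>k),
\]
where $\ep_1\ll\dots\ll\ep_k\ll1$. At $t=0$ they define the levels at the corners. At $t=1$ they define, in essence, a fibre product of small sphere bundles around $X^\tau$. No solution is fixed by a circle: that would impose one of finitely many linear relations on the vectors $(m_i,\sqrt t\,dm_i)$, and their lengths $\ep_i$ are too disparate to satisfy any of them.

\subsection*{Overview of the paper}

Section~\ref{sec:spaces} recalls Martin's definitions and writes each $S_{(\Theta,q)}$ as a level set. Section~\ref{sec:A} proves theorem~A. That theorem identifies the class of $S_{(\Theta,q)}$ with an iterated jump of the single function $p\mapsto[\mu\inv(p)]$, so in section~\ref{sec:B} the relations become telescoping sums.

\subsection*{Relationship to other results}

Martin builds a cobordism for each path $Z$. He proves that the fixed sets of circles are transverse to $\mu\inv(Z)$, removes tubular neighbourhoods of them, and identifies the new boundary components. He orients these by a calculation which uses reduction in stages, and then lifts the construction through the normal bundles of nested fixed sets. None of these steps occurs below. Each cobordism we construct is a regular level set of an explicit invariant map, which also orients it. In their place we need only general position for a path relative to finitely many hyperplanes. We keep Martin's definitions and his elementary descent to the fixed points, but use none of his results. Our cobordisms map to $X'$, as his theorem~C requires; we do not claim that they are embedded, as his wall-crossing-cobordism is.

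Guillemin and Kalkman \cite{GK} obtained the corresponding cohomological formulae, also by iterated wall-crossing. The other approach to the cobordism class is the linearization theorem of Ginzburg, Guillemin and Karshon \cite{GGK}, for which Karshon \cite{Kar} found a short proof using non-compact cobordisms. It yields bundles of toric orbifolds over the fixed set, and does not by itself give Martin's towers or his relations. We borrow from \cite[sections 2, 7 and 8]{Kar} the practice of deforming the moment map and taking a regular level, the rule for orienting such a level, and the use of the squared length of a generating vector field (our $|dm_i|^2$).

Rapidly increasing radii adapted to a flag are a standard device for iterated residues; see Szenes and Vergne \cite[section 2]{SV}. Iterated jumps along flags are likewise familiar in the combinatorics of hyperplane arrangements \cite{VG,KKT}. Theorem~A could be recovered from Martin's theorem by induction. What we believe to be new is its direct proof, and the reversal of the order of deduction.

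\subsection*{Notation and conventions}

We write $\xi_X$ for the vector field generated by $\xi\in\ft$, and use the sign convention $d\langle\mu,\xi\rangle=\omega(\xi_X,\cdot)$. The Lie algebra of the stabilizer of $x$ is $\ft_x$, so that $X'=\{x\mid\ft_x=0\}$, and $\perp$ denotes the annihilator in $\ft^*$. We fix an invariant almost complex structure compatible with $\omega$, and use the associated metric. We also orient $\ft$, so that orienting a locally free $T$-manifold is the same as orienting its quotient.

Let $\CU$ be the cobordism group of closed oriented $T$-manifolds with an equivariant map to $X'$. Cobordisms can be glued along equivariant collars, so a class vanishes exactly when its representative bounds.

Besides Sard's theorem, we use the following basic properties of smooth torus actions \cite[chapters IV and VI]{Bre}. Only finitely many stabilizers occur on a compact set. The fixed set $X^\tau$ of a subtorus is a closed submanifold, and has an equivariant tubular neighbourhood. Being almost complex, $X^\tau$ is also symplectic.

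\section{The spaces involved, and their description as level sets}\label{sec:spaces}

We first set out the definitions needed to state the theorem, following \cite[sections 7 and 8]{Mar}. We then write down equations for the spaces which appear in it.

\subsection{Flags, paths and relations}

\begin{fact}\label{fact:dmu}
If $x\in X^\tau$ then $d\mu(T_xX^\tau)=\ft_x^\perp$. In particular $\mu$ maps each component of $X^\tau$ into a translate of $\Lie(\tau)^\perp$.
\end{fact}

Indeed, $\xi$ annihilates the image exactly when $\xi_X(x)$ is $\omega$-orthogonal to $T_xX^\tau$. This vector is tangent to the symplectic submanifold $X^\tau$, so the condition says that it is zero.

\begin{definition}
An \sdef{oriented $\tau$-flag} is a chain of subtori
\[
\Theta=(1=H_0\subset H_1\subset\dots\subset H_k=\tau),\qquad \dim H_i=i,
\]
with each circle $H_i/H_{i-1}$ oriented. Put $\fh_i=\Lie(H_i)$. A basis $\xi_1,\dots,\xi_d$ of $\ft$ is \sdef{adapted} to $\Theta$ if, for $i\le k$, the vector $\xi_i$ lies in $\fh_i$ and is positive in $\fh_i/\fh_{i-1}$. The dual basis is $e_1,\dots,e_d$.
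\end{definition}

Given $\Theta$ and $q\in\ft^*$, we choose an adapted basis and always write
\[
\CS=q+\fh_k^\perp,\qquad Y=X^\tau\cap\mu\inv(\CS),\qquad N=Y\cap\mu\inv(q),\qquad m_i=\langle q-\mu,\xi_i\rangle .
\]
Thus $Y$ is a union of components of $X^\tau$, and $m_i$ and $dm_i$ vanish at the points of $Y$ for $i\le k$.

\begin{definition}
The point $q$ is \sdef{$\tau$-regular} if it is a regular value of $\mu:Y\to\CS$, that is, if $\ft_y=\fh_k$ for all $y\in N$. A path $Z\subset\CS$ between $\tau$-regular points $q_0$ and $q_1$ is \sdef{$\tau$-transverse} if it is transverse to $\mu:Y\to\CS$. Then $\data(Z)$ is the set of pairs $(H,r)$, where $H$ is a subtorus properly containing $\tau$ and $r\in Z\cap\mu(X^H)$.
\end{definition}

For such a pair, and any $x\in X^H\cap\mu\inv(r)$, transversality reads $\ft_x^\perp+T_rZ=\fh_k^\perp$. Hence
\begin{equation}\label{eq:data}
\ft_x=\Lie(H),\qquad \dim H=k+1,\qquad T_rZ\not\subset\Lie(H)^\perp .
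\end{equation}
So $r$ is $H$-regular, and is not an endpoint of $Z$. We orient $H/\tau$ so that the direction of $Z$ is positive on it, and write $\Theta\cup H$ for the extended flag. We will see in section~\ref{sec:B} that $\data(Z)$ is finite.

\begin{definition}
Let $\CA$ be the free abelian group on the pairs $(\Theta,q)$, where $\Theta$ is an oriented $\tau$-flag for some $\tau$, and $q$ is $\tau$-regular. The subgroup of \sdef{relations} $\CR$ is generated by the pairs with $q\notin\mu(X^\tau)$, together with the sums
\begin{equation}\label{eq:rel}
-(\Theta,q_0)+(\Theta,q_1)+\sum_{(H,r)\in\data(Z)}(\Theta\cup H,r)
\end{equation}
for all $\tau$-transverse paths $Z$. (Martin also asks that $Y\ne\emptyset$. Dropping this condition only adds pairs whose spaces are empty.)
\end{definition}

\subsection{The spaces $S_{(\Theta,q)}$ and $P_{(\Theta,q)}$}

Identify the normal bundle $\nu$ of $Y$ equivariantly with an open neighbourhood of $Y$ in $X$, using the exponential map near the zero section. Let $V_i$ be the orthogonal complement of $\nu^{H_i}$ in $\nu^{H_{i-1}}$. Then $\nu=V_1\oplus\dots\oplus V_k$, and we write points of $\nu$ as $(y,v)$, with $v=v_1+\dots+v_k$. On $V_j$ the elements $\xi_1,\dots,\xi_{j-1}$ act as zero, and $\xi_j$ acts invertibly. Therefore
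\begin{equation}\label{eq:vj}
\text{if $j\le k$ and $\xi_j-\textstyle\sum_{i<j}a_i\xi_i$ lies in $\ft_{(y,v)}$, then $v_j=0$.}
\end{equation}

\begin{definition}\label{def:S}
For $\tau$-regular $q$, set
\[
S_{(\Theta,q)}=\{(y,v)\mid y\in N,\ |v_1|=\dots=|v_k|=1\},\qquad P_{(\Theta,q)}=S_{(\Theta,q)}/T .
\]
Since $\ft_{(y,v)}\subset\ft_y=\fh_k$, it follows from \eqref{eq:vj} that $S_{(\Theta,q)}\subset X'$. We give $P_{(\Theta,q)}$ the product of the symplectic orientation of $N/T$ and the following orientations of the spaces $S(V_{i,y})/(H_i/H_{i-1})$: a basis $u$ at $v_i$ is positive if $(u,v_i,\xi_iv_i)$ is positive in the complex vector space $V_{i,y}$. We write
\[
s(\Theta,q)=[S_{(\Theta,q)}]\in\CU .
\]
\end{definition}

\subsection{Level sets of invariant maps}

Let $\phi$ be an invariant map from an invariant open subset of $X$ to $\R^d$, and let $S\subset X'$ be a compact regular level of $\phi$. At a point of $S$ choose vectors $n_i$ with $d\phi_j(n_i)=\delta_{ij}$. We declare a basis $u$ of $T(S/T)$, lifted to $TS$, to be positive if
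\begin{equation}\label{eq:ort}
(u,\ n_1,\xi_{1X},\ \dots,\ n_d,\xi_{dX})
\end{equation}
is positive in $X$. This gives $S$ its usual orientation as a preimage, up to a sign depending only on $d$ and the basis of $\ft$. So the preimage theorem takes the following form.

\begin{fact}\label{fact:htpy}
Let $F(t,x)=F_t(x)$, $t\in[0,1]$, be a smooth homotopy of such maps, and let $a$ be a regular value of $F$, $F_0$ and $F_1$. If $F\inv(a)$ is compact and lies in $[0,1]\times X'$, then it is a cobordism, and $[F_0\inv(a)]=[F_1\inv(a)]$ in $\CU$.
\end{fact}

Now define the proper invariant map $h:\nu\to\R^d$ by
\[
h(y,v)=\bigl(|v_1|^2,\dots,|v_k|^2,\ m_{k+1}(y),\dots,m_d(y)\bigr).
\]

\begin{lemma}\label{lem:model}
Let $a=(\ep_1^2,\dots,\ep_k^2,w_{k+1},\dots,w_d)$, with each $\ep_i>0$, and suppose that $q'=q-\sum_{j>k}w_je_j$ is $\tau$-regular. Then $[h\inv(a)]=s(\Theta,q')$. Moreover $s(\Theta,\cdot)$ is locally constant on the open set of $\tau$-regular points of $\CS$.
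\end{lemma}

\begin{proof}
The set of $\tau$-regular points is open because $\mu$ is proper. Each such $a$ is a regular value of $h$, and $h\inv(a)$ is $S_{(\Theta,q')}$ with the radii changed to $\ep_i$. If $a(t)$ is a path of such values, fact~\ref{fact:htpy} applies to $h-a(t)$. So $[h\inv(a)]$ is independent of the radii and locally constant in $q'$. It remains to compare \eqref{eq:ort} with definition~\ref{def:S}.

When $k=0$ we have $h=(m_1,\dots,m_d)$. Then $\omega(n_i,\xi_{jX})=\delta_{ij}$, and $\xi_{jX}$ is $\omega$-orthogonal to the level set. So the Pfaffian of $\omega$ on \eqref{eq:ort} equals its Pfaffian on $u$, and the rule gives the symplectic orientation.

In general, filter $T_{(y,v)}\nu$ by the vertical subspaces $V_1\oplus\dots\oplus V_i$, with graded pieces $V_1,\dots,V_k,T_yY$. For $i\le k$, take $n_i$ to be a positive multiple of $v_i$, and note that $\xi_{iX}=\xi_iv_1+\dots+\xi_iv_i$. Thus for a product basis $u$, the basis \eqref{eq:ort} is block triangular, with blocks of even size. Up to positive factors, the block in $V_i$ is the one in definition~\ref{def:S}. The block in $T_yY$ is that of the case $k=0$, for the action of $T/\tau$ on $Y$.
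\end{proof}

\section{Theorem A: the corner formula}\label{sec:A}

This section contains the geometric part of the argument. We begin by saying what is meant by a thin box.

\subsection{Walls and chambers}

Fix an open ball $B\subset\ft^*$. By properness and fact~\ref{fact:dmu}, only finitely many affine subspaces
\[
\mu(x)+\ft_x^\perp,\qquad \mu(x)\in B,
\]
occur. Choose finitely many affine hyperplanes, each normal to a circle in $T$, so that every such subspace other than $\ft^*$ is an intersection of some of them. We call these hyperplanes \sdef{walls}; they need not consist of critical values. A \sdef{chamber} is a component of their complement in $B$. By construction,
\begin{equation}\label{eq:walls}
\text{if $\mu(x)\in B$, then $\ft_x$ is spanned by normals of walls through $\mu(x)$.}
\end{equation}

\begin{definition}
A point $q\in B$ is \sdef{$\tau$-generic} if every wall through $q$ has its normal in $\Lie(\tau)$, or equivalently contains $\CS$.
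\end{definition}

By \eqref{eq:walls}, $\tau$-generic points are $\tau$-regular. In particular the chambers consist of regular values, and $[\mu\inv(p)]$ is constant on each chamber by lemma~\ref{lem:model}.

Given an adapted basis, each wall has a unique normal of the form
\begin{equation}\label{eq:eta}
\eta=\xi_j-\sum_{i<j}a_i\xi_i .
\end{equation}
Let $C>0$ be an upper bound for $\sum a_i^2$ over all the walls. We call a $k$-tuple $\ep$ of positive numbers \sdef{steep} if
\begin{equation}\label{eq:steep}
\ep_j^2>C\sum_{i<j}\ep_i^2\qquad(1\le j\le k).
\end{equation}

\subsection{The formula and its proof}

\begin{theoremA}
Let $\Theta$ be an oriented $\tau$-flag, with $\dim\tau=k$, and let $q$ be $\tau$-generic. Then, for all sufficiently small steep $\ep$,
\[
s(\Theta,q)=\sum_{\sigma\in\{\pm1\}^k}\sigma_1\cdots\sigma_k\,\Bigl[\mu\inv\Bigl(q-\sum_{i\le k}\sigma_i\ep_ie_i\Bigr)\Bigr]\quad\in\ \CU .
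\]
\end{theoremA}

\begin{proof}
Let $B'\subset B$ be an open ball about $q$ which meets only the walls through $q$. Their normals \eqref{eq:eta} have $j\le k$. Suppose that $q'\in\CS$, that $\ep$ is steep, and that $p=q'-\sum\sigma_i\ep_ie_i$ lies in $B'$. For each of these normals,
\[
\langle q-p,\eta\rangle=\sigma_j\ep_j-\sum_{i<j}a_i\sigma_i\ep_i
\]
has the sign $\sigma_j$, by the Cauchy--Schwarz inequality. So $p$ lies in a chamber which depends only on $\sigma$. In view of lemma~\ref{lem:model}, it is therefore enough to prove the formula for one pair $(q',\ep)$ sufficiently close to $(q,0)$.

\paragraph{Step 1: The homotopy.}
Define invariant maps $X\to\R^d$ by
\begin{align*}
f&=\bigl(m_1^2,\ \dots,\ m_k^2,\ m_{k+1},\dots,m_d\bigr),\\
g&=\bigl(m_1^2+|dm_1|^2,\ \dots,\ m_k^2+|dm_k|^2,\ m_{k+1},\dots,m_d\bigr).
\end{align*}
Then $f\inv(0)=\mu\inv(q)$ and $g\inv(0)=N$, and $f=g=h$ on $Y$. Choose a smooth invariant function $\chi:X\to[0,1]$, with compact support in $\nu$, which equals $1$ near the compact set $N$. Put
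\[
F_t=(1-t)f+t\bigl((1-\chi)g+\chi h\bigr).
\]
At each point, $F_t$ is a convex combination of $f$, $g$ and $h$, whose first $k$ components are all nonnegative.

The map $F:[0,1]\times X\to\R^d$ is proper, because off the support of $\chi$ we have $|F_t|\ge|f|$. Suppose that $F_t(x)=0$. If $t\chi(x)>0$, then $v=0$, so $x\in Y$ and $F_t(x)=g(x)$; hence $x\in N$. If $t\chi(x)=0$, then $f(x)=0$, and when $t=1$ also $g(x)=0$. Thus
\[
F\inv(0)\subset[0,1]\times\mu\inv(q),\qquad F_1\inv(0)\subset N,\qquad h\inv(0)=N .
\]
By properness, for all small $a\in\R^d$ the set $F\inv(a)$ lies in $[0,1]\times\mu\inv(B')$, and both $F_1\inv(a)$ and $h\inv(a)$ lie in the interior of $\{\chi=1\}$. Steepness is an open condition, so by Sard's theorem we may take such an
\[
a=(\ep_1^2,\dots,\ep_k^2,w_{k+1},\dots,w_d),\qquad\text{with $\ep$ steep,}
\]
which is arbitrarily small and is a regular value of $F$, $F_0$ and $F_1$. Set $q'=q-\sum_{j>k}w_je_j$.

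\paragraph{Step 2: The action on $F\inv(a)$ is locally free.}
Suppose that $F_t(x)=a$ and $\ft_x\ne0$. By \eqref{eq:walls}, some wall through $\mu(x)$ has its normal $\eta=\xi_j-\sum_{i<j}a_i\xi_i$ in $\ft_x$. Since $\mu(x)\in B'$, this wall passes through $q$, and $j\le k$. So the function $\langle q-\mu,\eta\rangle$ vanishes at $x$, and so does its derivative $-\omega(\eta_X,\cdot)$. That is,
\[
m_j=\sum_{i<j}a_im_i\quad\text{and}\quad dm_j=\sum_{i<j}a_i\,dm_i\qquad\text{at }x .
\]
By Cauchy--Schwarz, the inequality
\[
\phi_j(x)\le C\sum_{i<j}\phi_i(x)
\]
holds for $\phi=f$ and for $\phi=g$. If $x\in\nu$ it also holds for $\phi=h$, since $h_j(x)=0$ by \eqref{eq:vj}. Being linear in $\phi$, it holds for $\phi=F_t$. This contradicts \eqref{eq:steep}.

\paragraph{Step 3: The two ends.}
Fact~\ref{fact:htpy} now gives $[F_1\inv(a)]=[F_0\inv(a)]$. Where $\chi=1$ we have $F_1=h$, so the left hand side is $[h\inv(a)]=s(\Theta,q')$. On the right, $F_0=f$, and $f\inv(a)$ is the disjoint union of the levels $\mu\inv(q'-\sum\sigma_i\ep_ie_i)$. On such a level $df_i=2\sigma_i\ep_i\,dm_i$ for $i\le k$. So its orientation as a level of $f$ is $\sigma_1\cdots\sigma_k$ times its orientation as a level of $(m_1,\dots,m_d)$, which is the symplectic one.
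\end{proof}

\begin{example}
Let $T=S^1\times S^1$ act on $\C^2$ in the standard way, so that the image of $\mu$ is a quadrant, and take $\tau=T$ and $q=0$. If $H_1$ is the first factor, exactly one corner of the box lies in the quadrant; the level there is a torus, and so is $S_{(\Theta,0)}$. If $H_1$ is neither factor, then $V_2=0$ and $S_{(\Theta,0)}$ is empty. In this case the two corners at either end of the box lie in the same chamber, and cancel.
\end{example}

\section{Theorem B: the cobordism theorem}\label{sec:B}

No further cobordisms need to be constructed. We read off from theorem~A the jumps of $s(\Theta,\cdot)$, and add them up along a path.

\subsection{Telescoping}

Suppose that $\Theta\cup H$ extends $\Theta$ by one step, and that $r$ is $H$-generic. Use a basis adapted to $\Theta\cup H$. For small $\delta>0$ the points $r\pm\delta e_{k+1}$ are $\tau$-generic: a wall through either of them also contains $r$, so its normal lies in $\Lie(H)$ and is annihilated by $e_{k+1}$. Apply theorem~A to $(\Theta\cup H,r)$, with $\ep_{k+1}=\delta$ and the other $\ep_i$ much smaller, and sum first over $\sigma_1,\dots,\sigma_k$. By theorem~A for $\Theta$, we get
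\begin{equation}\label{eq:jump}
s(\Theta\cup H,r)=s(\Theta,r-\delta e_{k+1})-s(\Theta,r+\delta e_{k+1}).
\end{equation}

The walls which do not contain $\CS$ cut it in finitely many hyperplanes, which we call \sdef{subwalls}. Each is a translate of $\Lie(H)^\perp$, for a $(k+1)$-torus $H\supset\tau$. A path in $\CS\cap B$ is \sdef{generic} if its endpoints lie on no subwall, and it meets the subwalls transversally and one at a time. By Sard's theorem, almost every small translate in $\CS$ of a smooth path in $\CS\cap B$ is generic.

Each crossing of a generic path gives a pair $(H,r)$, in which $r$ is $H$-generic and $H/\tau$ is oriented by the direction of travel. Off the subwalls $s(\Theta,\cdot)$ is locally constant, and at a crossing it drops by \eqref{eq:jump}. Hence, for a generic path from $q_0$ to $q_1$,
\begin{equation}\label{eq:tele}
s(\Theta,q_0)-s(\Theta,q_1)=\sum_{\text{crossings }(H,r)}s(\Theta\cup H,r).
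\end{equation}

\subsection{The theorem}

\begin{theoremB}[{Martin \cite[theorem C]{Mar}}]
Let $\sum_ic_i(\Theta_i,q_i)$ be an element of $\CR$. Then there is a compact oriented locally free $T$-manifold $W$, mapping equivariantly to $X'\subset X$, whose boundary is $\bigsqcup_ic_iS_{(\Theta_i,q_i)}$ with its given map to $X'$. Consequently
\[
\partial(W/T)\cong\bigsqcup_ic_i\,P_{(\Theta_i,q_i)} .
\]

If $X$ is compact and $p$ is any regular value of $\mu$, there are finitely many oriented $T$-flags $\Theta_i$ and points $r_i\in\mu(X^T)$ such that
\[
[\mu\inv(p)]=\sum_i\,[S_{(\Theta_i,r_i)}]\quad\in\ \CU .
\]
Each $P_{(\Theta_i,r_i)}$ is a $d$-fold tower of weighted projective bundles over a union of components of $X^T$.
\end{theoremB}

\begin{proof}
We treat the three assertions in turn.

\paragraph{Step 1: The relations.}
We must show that $s$ vanishes on the generators of $\CR$. If $q\notin\mu(X^\tau)$ then $S_{(\Theta,q)}$ is empty. So consider \eqref{eq:rel} for a $\tau$-transverse path $Z$, and choose $B$ to contain $Z$.

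Let $(H,r)\in\data(Z)$. By \eqref{eq:data}, the hyperplane $r+\Lie(H)^\perp$ of $\CS$ is an intersection of walls, and so is a subwall; and $Z$ crosses it transversally at $r$. There are finitely many subwalls and each $\mu(X^H)$ is closed, so $\data(Z)$ is finite.

Apply \eqref{eq:tele} to a small generic translate $Z+z$. Each $(H,r)\in\data(Z)$ gives exactly one crossing of the same subwall near $r$, in the same direction. By lemma~\ref{lem:model}, the translation changes neither the terms belonging to these crossings nor those belonging to the endpoints. Every other crossing $(H,r')$ has $r'\notin\mu(X^H)$ once $z$ is small. For otherwise, letting $z\to0$ along a sequence with the subwall fixed, such crossings would accumulate at a point of $Z\cap\mu(X^H)$ on that subwall, near which the crossing is unique. These other crossings therefore contribute zero, and \eqref{eq:tele} says that $s$ vanishes on \eqref{eq:rel}.

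\paragraph{Step 2: Descent to the fixed points.}
Let $X$ be compact, and choose $B$ to contain $p$ and $\mu(X)$. Suppose that $k<d$ and that $q\in B$ is $\tau$-regular. The open ball $\CS\cap B$ has positive dimension, so it contains a segment from $q$ to a point outside $\mu(X)$. Applied to a small generic translate of this segment, \eqref{eq:tele} and lemma~\ref{lem:model} express $s(\Theta,q)$ as a finite sum of terms $s(\Theta\cup H,r)$, with $r\in B$. Starting from the trivial flag and the point $p$, we reach $T$-flags after $d$ repetitions. We discard the terms with $r\notin\mu(X^T)$, which are empty.

\paragraph{Step 3: The towers.}
When $\tau=T$, the set $N$ is a union of components of $X^T$. Put
\[
P_i=\bigl(S(V_i)\times_N\dots\times_NS(V_d)\bigr)\big/(T/H_{i-1}),\qquad P_{d+1}=N,
\]
so that $P_1=P_{(\Theta,q)}$. These quotients are locally free, by \eqref{eq:vj}. The circle $H_i/H_{i-1}$ acts trivially on the factors after the first, so forgetting $v_i$ gives an orbibundle $P_i\to P_{i+1}$ with fibre $S(V_{i,y})/(H_i/H_{i-1})$. On conjugating the coordinates of negative weight, this fibre becomes a weighted projective space.
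\end{proof}

\begin{remark}
The first assertion needs only that $\mu$ be proper. Compactness, which Martin also invokes for the descent \cite[section 7]{Mar}, cannot simply be dropped from the second. The circle acts on $T^*S^1$ with proper moment map and no fixed points, yet the symplectic quotient is a single point, which does not bound.
\end{remark}

\end{document}
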